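\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\bias}{\mathtt{bias}}
\newcommand{\ATE}{\mathtt{ATE}}
\newcommand{\tg}{\tilde g}
\newcommand{\bw}{\bar w}
\newcommand{\eps}{\varepsilon}
\newcommand{\parhead}[1]{\textbf{#1}~~}

\title{Pride and Propensity: Sharp Bounds on Confounding Bias Without a Sensitivity Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is particularly incumbent on those who never observe their confounders to be secure of judging properly at first. The Austen plots of Veitch and Zaveri convert a confounder's influence on treatment, $\alpha$, and on outcome, $R^2$, into a bias, but only within a Beta--logit model. We remove the model. We find the exact range of the bias given $\alpha$ and $R^2$, for every observed distribution, and show that it is unbounded whenever the Manski interval is. The missing ingredient is how strongly the confounder modifies the treatment effect. With this third quantity, the worst-case bias has a closed form that needs only model predictions and is sharp for all parameter values. Given the law of the latent propensity score, we obtain a sharp bound that never exceeds the omitted variable bias bound of Chernozhukov et al., and that stays finite when poor latent overlap makes theirs infinite. The Austen formula can understate the worst case by an arbitrarily large factor, even without effect modification.
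\end{abstract}

\section{Introduction}

An observational estimate of a treatment effect rests on the claim that no confounder was left out. Sensitivity analysis replaces this with the weaker claim that whatever was left out is not too strong. Two things are then needed: a measure of strength that a domain expert can reason about, and a reliable way to turn strength into bias.

Austen plots \cite{VZ}, which build on Imbens \cite{Imb}, are a good example. We observe covariates $X$, a binary treatment $T$ and an outcome $Y$, with propensity score $g=\Prob(T=1\mid X)$ and outcome regression $Q(T,X)$. A confounder $U$ is unobserved, and $\tg=\Prob(T=1\mid X,U)$. Strength is measured by the shares $\alpha$ and $R^2$ of the residual variances of $T$ and $Y$ that $U$ explains. With $\kappa=1/\alpha-1$, Veitch and Zaveri assume
\begin{equation}\label{eq:model}
\begin{aligned}
\tg\mid X&\sim\mathrm{Beta}(\kappa g,\kappa(1-g)),\\
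\E[Y\mid T,X,U]&=Q(T,X)+\delta\big(\logit\tg-\E[\logit\tg\mid X,T]\big).
\end{aligned}
\end{equation}
Write $v=g(1-g)$ and $\sigma^2=\E(Y-Q(T,X))^2$. After applying the digamma and trigamma recurrences, their bias theorem and their formula for $R^2$ combine to give
\begin{equation}\label{eq:austen}
|\bias|=R\sigma\,\frac{\E[1/(\kappa v)]}{\sqrt{\E\Lambda}},\qquad
\Lambda=\psi_1(\kappa g)+\psi_1(\kappa(1-g))-\frac1{\kappa^2v},
\end{equation}
where $\psi_1$ is the trigamma function. The difficulty is that an expert who can judge $\alpha$ and $R^2$ has no way to judge \eqref{eq:model}. For a bounded outcome, the model cannot even hold unless $\delta=0$.

The leading model-free alternative is the bound of Chernozhukov, Cinelli, Newey, Sharma and Syrgkanis \cite{CCNSS},
\begin{equation}\label{eq:lss}
\bias^2\le R^2\sigma^2\Big(\E\frac1{\tg(1-\tg)}-\E\frac1v\Big).
\end{equation}
This depends on the extreme tails of $\tg$, which $\alpha$ does not control. Under the Beta law it is infinite for every $\alpha\ge1/3$, and already for $\alpha\ge1/21$ if some stratum has $g=0.05$. It is also infinite under the probit calibration of Bach et al.\ \cite{Bach} once the confounder explains half of the latent index.

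\parhead{Sharp Austen plots}
This paper gives a conversion from strength to bias that assumes no functional form, stays finite, and cannot be improved. Let $H$ be the average variance, given $X$, of the treatment effect conditional on $(X,U)$. The model \eqref{eq:model} silently sets $H=0$, while \eqref{eq:lss} leaves $H$ unrestricted. We show that every confounder with treatment influence at most $\alpha$ in each stratum satisfies
\[
|\bias|\le R\sigma\sqrt{\frac{\alpha}{1-\alpha}\,\E\frac1v}+\sqrt{H\,\E\,\omega(g,\alpha)}
\]
for an explicit rational function $\omega$ with two branches. No smaller bound can be computed from the same inputs.

Our contributions are:
1.~A sharp bias bound for every law of $\tg$ and every outcome mechanism, which improves on \eqref{eq:lss} (Theorem~\ref{thm:law}).
2.~The sharp closed form above (Theorem~\ref{thm:alpha}).
3.~Exact identified sets that use the entire observed distribution, both for a given law of $\tg$ (Theorem~\ref{thm:exactlaw}) and for $\alpha$ and $R^2$ with no further hypothesis (Theorems~\ref{thm:exact} and~\ref{thm:att}).
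4.~A bound in terms of $R^2_{Y\cdot U\mid X}$, a parameterization suggested as future work in \cite{VZ} (Proposition~\ref{prop:collider}).

\parhead{Notation}
All variables take values in standard Borel spaces, and $\|\cdot\|$ is the $L^2$ norm. We assume that $0<g<1$, $\E Y^2<\infty$, $\sigma>0$, and that each $Q(t,X)$ is integrable. Put $\tau=\E[Q(1,X)-Q(0,X)]$ and $\eps=Y-Q(T,X)$. For an unobserved $U$, write
\begin{gather*}
w=\tg(1-\tg),\qquad \bw=\E[w\mid X],\\
M_t=\E[Y\mid T=t,X,U]-Q(t,X),\qquad M=M_T,\qquad e=M_1-M_0.
\end{gather*}
A \emph{confounder} is any $U$, jointly distributed with the data, for which $0<\tg<1$ and $e$ is integrable. We take $(X,U)$ to be a sufficient adjustment set, so that
\[
\bias=\ATE-\tau=\E e.
\]
Every such joint law comes from a causal model: draw each potential outcome $Y(t)$ from the law of $Y$ given $T=t,X,U$, independently of $T$. The strength of $U$ is measured by
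\[
\alpha_U(X)=1-\frac{\bw}{v},\qquad \bar\alpha_U=1-\frac{\E w}{\E v},\qquad R_U^2=\frac{\E M^2}{\sigma^2},\qquad H_U=\E\,\var(e\mid X).
\]
Under \eqref{eq:model}, $\alpha_U(X)=\bar\alpha_U=\alpha$ and $H_U=0$. From now on $\alpha$, $R^2$ and $H$ denote the analyst's upper bounds on these quantities, and $r=R^2\sigma^2$.

\section{Sensitivity Without a Model}

We begin with bounds that use the same features of the data as an Austen plot: the law of $X$, the functions $g$ and $Q$, and $\sigma^2$. We call a bound \emph{sharp given the predictions} if it equals the supremum of $\bias$, and of $-\bias$, over all joint laws that have these features and satisfy the stated restrictions on $U$.

Fix the conditional law $\Pi$ of $\tg$ given $X$, and suppose that $\E[1/\bw]<\infty$. For the Beta law this says that $\E[1/v]<\infty$, which is already needed for a nonzero $\delta$ to give a finite bias in \eqref{eq:model}.

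The bound \eqref{eq:lss} blows up because units with extreme $\tg$ are almost never seen in one of the arms. Their treatment effects can then be huge at almost no cost in $R^2$. They do have a cost in $H$. So we split the bias into a part that is charged to $R^2$ and a part that is charged to $H$.

Call $k=k(X,\tg)$ a \emph{weight} if $\E[k\mid X]=1$ and $\E[k^2/w]<\infty$, and put
\[
D_k=k\,\frac{T-\tg}{w}-\frac{T-g}{v}.
\]
We have $\E[D_k\mid T,X]=0$, because $\E[D_k\mid X]=\E[TD_k\mid X]=0$. Hence $\|D_k\|^2=\E[k^2/w]-\E[1/v]$. Also $\E[we^2]=\E\,\var(M\mid X,U)\le\E M^2$, so $ke$ is integrable. Since $\E[(T-\tg)M\mid X,U]=we$ and $\E[M\mid T,X]=0$, we get $\E[D_kM]=\E[ke]$. Thus, whenever $H_U<\infty$,
\begin{equation}\label{eq:split}
\bias=\E[D_kM]+\E\big[(1-k)(e-\E[e\mid X])\big].
\end{equation}
By Cauchy--Schwarz, if $R_U^2\le R^2$ and $H_U\le H$, then for every weight
\begin{equation}\label{eq:two}
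|\bias|\le\sqrt r\,\|D_k\|+\sqrt H\,\|1-k\|.
\end{equation}

\parhead{Bias}
When $\E[1/w]<\infty$, the choice $k=1$ gives \eqref{eq:lss}. It is generally better to take $k$ proportional to $w/(w+\gamma)$ for some $\gamma>0$. For these weights a single confounder makes both Cauchy--Schwarz steps tight, which leads to the following result. All proofs are in Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:law}
Suppose $\E[1/\bw]<\infty$, and let $R^2\in(0,1]$ and $H\in[0,\infty)$. Every confounder with propensity law $\Pi$, $R_U^2\le R^2$ and $H_U\le H$ satisfies $|\bias|\le B$, where
\[
B^2=\inf_{\gamma>0}\,(r+\gamma H)\,N(\gamma),\qquad
N(\gamma)=\E\left[\frac{\E[1/(w+\gamma)\mid X]}{\E[w/(w+\gamma)\mid X]}-\frac1v\right].
\]
The bound $B$ is finite, and it is sharp given the predictions.
\end{theorem}

The right side of \eqref{eq:lss} is $rN(0)$, where $N(0)=\E[1/w]-\E[1/v]$. It is one end of the family over which we minimize.

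\begin{corollary}\label{cor:lss}
In Theorem~\ref{thm:law}, $B^2\le rN(0)$. The inequality is strict if $N(0)=\infty$, or if $H\,N(0)<r\,\E\,\var(1/w\mid X)$.
\end{corollary}

\parhead{Reparameterization}
An expert is unlikely to know $\Pi$, so we now maximize over all laws with treatment influence at most $\alpha$. For the overlap weight $k=w/\bw$, the first term in \eqref{eq:two} depends on $\Pi$ only through $\alpha_U(X)$. The second depends on the squared coefficient of variation of $w$ given $X$. With $g_+=\max(g,1-g)$, its supremum turns out to be
\[
\omega(g,\alpha)=
\begin{cases}
\dfrac{\alpha\,g_+}{1-g_+}&\text{if }(1-\alpha)g_+\ge\frac12,\\[2ex]
\dfrac1{4(1-\alpha)v}-1&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:alpha}
Suppose $\E[1/v]<\infty$, and let $\alpha\in(0,1)$, $R^2\in(0,1]$ and $H\in[0,\infty)$. Every confounder with $\alpha_U(X)\le\alpha$ almost surely, $R_U^2\le R^2$ and $H_U\le H$ satisfies
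\begin{equation}\label{eq:main}
|\bias|\le R\sigma\sqrt{\frac{\alpha}{1-\alpha}\,\E\frac1v}+\sqrt{H\,\E\,\omega(g,\alpha)}.
\end{equation}
The bound is sharp given the predictions. When $H=0$, it is attained with the Beta law of \eqref{eq:model}, after replacing $\logit\tg$ by $\tg/v$ in the outcome equation.
\end{theorem}

Veitch and Zaveri give heuristic and empirical reasons to expect that their formula is often conservative. It is, however, never the worst case, even among confounders that share their Beta law and do not modify the effect.

\begin{corollary}\label{cor:austen}
Under the conditions of Theorem~\ref{thm:alpha}, the bound \eqref{eq:main} with $H=0$ is strictly larger than \eqref{eq:austen}. For constant $g$, their ratio is at least $g_+\sqrt{\alpha/((1-\alpha)(1-g_+))}$.
\end{corollary}

\parhead{Estimating bias}
The bound \eqref{eq:main} needs only sample means of $(y_i-\hat Q(t_i,x_i))^2$, of $1/(\hat g_i(1-\hat g_i))$ and of $\omega(\hat g_i,\alpha)$. For a target bias $b$, the sharp Austen curve is
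\[
R^2=\frac{1-\alpha}{\alpha\,\sigma^2\,\E[1/v]}\Big(b-\sqrt{H\,\E\,\omega(g,\alpha)}\Big)_+^2 .
\]
One can draw it for several values of $H$ on the usual axes.

\section{Using the Whole Outcome Distribution}

We now hold the entire observed law fixed. This can shrink the bounds, because $M$ is a conditional mean of $\eps$ and so cannot be more dispersed than $\eps$. For weak outcome confounding, nothing changes. Let $\mathrm{mad}(T,X)$ be the mean absolute deviation of $Y$ from its median, given $(T,X)$.

\begin{proposition}\label{prop:small}
If $R\sigma+\sqrt H/4<\sqrt\alpha\,(1-\alpha)\operatorname{ess\,inf}\,[v\cdot\mathrm{mad}(T,X)]$, then \eqref{eq:main} remains sharp when the entire observed law is held fixed.
\end{proposition}

\parhead{A given propensity law}
In general, part of $D_k$ can be charged to the outcome distribution instead of to $R^2$. For square-integrable $\phi=\phi(X,\tg,T)$, put
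\[
\mathcal C(\phi)=\E\int_0^1q_\phi(u\mid T,X)\,q_\eps(u\mid T,X)\,du,
\]
where $q$ denotes a conditional quantile function. Then $\E[\phi M]=\E[\phi\eps]\le\mathcal C(\phi)$ by the rearrangement inequality. Adding this third option to \eqref{eq:two} gives the exact answer.

\begin{theorem}\label{thm:exactlaw}
Fix the observed law, and a propensity law $\Pi$ with $\E[1/\bw]<\infty$. Let $R^2\in[0,1]$ and $H\in[0,\infty)$. The biases of the confounders with propensity law $\Pi$, $R_U^2\le R^2$ and $H_U\le H$ form a closed interval, with upper endpoint
\[
\inf_{k,\phi}\Big\{\sqrt H\,\|1-k\|+\sqrt r\,\|D_k-\phi\|+\mathcal C(\phi)\Big\}.
\]
Here $k$ ranges over weights. The lower endpoint follows by replacing $Y$ with $-Y$.
\end{theorem}

\parhead{The two Austen coordinates alone}
Finally, we drop every restriction except the two that appear on the axes of an Austen plot. Let $J_t(x)$ be the smallest closed interval containing the support of $\eps$ given $T=t,X=x$. Put $L_1=\sup J_1$ and $L_0=-\inf J_0$. The assumption-free upper bound on the bias \cite{Man} is
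\[
B_{\mathrm M}=\E[(1-g)L_1+gL_0]\in[0,\infty].
\]
For $\lambda,\eta\ge0$, let $\Phi_x(\lambda,\eta)$ be the infimum of $\E[f_T(\eps)\mid X=x]$ over continuous convex functions $f_t$ on $J_t(x)$ such that
\begin{equation}\label{eq:cert}
\sqrt{f_1(a)+\eta a^2+b}+\sqrt{f_0(b)+\eta b^2-a}\ \ge\ \sqrt\lambda
\qquad\text{for all }a\in J_1(x),\ b\in J_0(x),
\end{equation}
where both radicands are required to be nonnegative.

\begin{theorem}\label{thm:exact}
Fix any observed law, and let $\alpha,R^2\in(0,1]$. The biases of the confounders with $\bar\alpha_U\le\alpha$ and $R_U^2\le R^2$ form an interval. Its supremum $B^+$ satisfies
\[
\alpha B_{\mathrm M}\le B^+\le B_{\mathrm M}.
\]
In particular, $B^+=\infty$ exactly when $B_{\mathrm M}=\infty$. If $B_{\mathrm M}<\infty$, then
\begin{equation}\label{eq:exact}
B^+=\min_{\lambda,\eta\ge0}\big\{\eta r-\lambda(1-\alpha)\E v+\E\,\Phi_X(\lambda,\eta)\big\}.
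\end{equation}
The infimum of the interval follows by replacing $Y$ with $-Y$.
\end{theorem}

So for Gaussian residuals, every real number is a possible bias at every $\alpha,R^2>0$. Some third restriction, such as the one on $H$, is unavoidable. For a binary outcome, the $f_t$ can be replaced by their chords, so $\Phi_x$ is a convex program in four variables. For the effect on the treated, the optimization over functions can be solved for every outcome distribution; see Appendix~\ref{app:att}.

\section{Calibration against observed covariates}

The reference points for $\alpha$ and $R^2$ in \cite{VZ} can be used as before. Note that they measure the pooled influence $\bar\alpha_U$, whereas Theorem~\ref{thm:alpha} asks for a bound in each stratum. The corresponding reference point for $H$, for a group $Z$ of observed covariates, is
\[
H_Z=\E\,\var\big(Q(1,X)-Q(0,X)\mid X\backslash Z\big).
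\]
It can be estimated by regressing the fitted effects on $X\backslash Z$ and taking the mean squared residual.

\parhead{Avoiding the collider}
The outcome influence $R^2_U$ conditions on $T$, which is a collider, and this complicates comparisons with observed covariates \cite{CH,VZ}. The same decomposition gives a bound that avoids the problem. Put $\sigma_X^2=\E\,\var(Y\mid X)$ and $R^2_{Y\cdot U\mid X}=\E\,\var(\E[Y\mid X,U]\mid X)/\sigma_X^2$.

\begin{proposition}\label{prop:collider}
If $\E[1/v]<\infty$, $\alpha_U(X)=\alpha\in(0,1)$ almost surely and $H_U\le H$, then
\[
\Big|\ATE-\frac{\tau}{1-\alpha}\Big|\le\frac{\sigma_X}{1-\alpha}\sqrt{\alpha\,R^2_{Y\cdot U\mid X}\,\E\frac1v}+\sqrt{H\,\E\,\omega(g,\alpha)}.
\]
\end{proposition}

\section{Examples}

\parhead{Rare treatments}
Table~\ref{tab} evaluates the formulas for a constant propensity score. For a balanced treatment and $H=0$, the Austen formula is close to the worst case. For $g=0.05$ it is less than half of the worst case. The bound \eqref{eq:lss} is infinite in three of the four columns.

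\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Propensity score $g$ & 0.5 & 0.25 & 0.125 & 0.05\\
\midrule
Austen formula \eqref{eq:austen} & 0.49 & 0.51 & 0.53 & 0.52\\
Theorem~\ref{thm:alpha}, $H=0$ & 0.50 & 0.58 & 0.76 & 1.15\\
Theorem~\ref{thm:alpha}, $\sqrt H=0.2\sigma$ & 0.60 & 0.73 & 0.99 & 1.54\\
Bound \eqref{eq:lss} under the Beta law & 0.71 & $\infty$ & $\infty$ & $\infty$\\
\bottomrule
\end{tabular}
\caption{Bias in units of $\sigma$, for $\alpha=0.2$ and $R^2=0.25$.}\label{tab}
\end{table}

\parhead{Binary outcomes}
Let $Y$ be binary, with $g=Q=1/2$ and $\alpha=0.2$. At $R^2=0.01$, \eqref{eq:austen} reports a bias of $0.049$, and the report tends to zero with $R^2$. Here $B_{\mathrm M}=1/2$, so Theorem~\ref{thm:exact} gives $B^+\ge0.1$ however small $R^2$ is. A confounder can nearly determine the treatment of a fifth of the population, and act only on the outcomes of those units that we almost never see.

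\section{Related Work}

The closest work is \cite{CCNSS}. It writes omitted variable bias as a covariance between errors in a regression and in a Riesz representer, and \eqref{eq:split} with $k=1$ is that identity. It also gives a bound in terms of the partial $R^2$ of the treatment, extending \cite{CH}, but for the coefficient of a partially linear regression. The first term of \eqref{eq:main} is the stratum-by-stratum analogue of that bound. What we add is the passage to the average treatment effect through $H$, with sharp constants. The authors of \cite{CCNSS} also remark, for the partially linear case, that the observed distribution may allow tighter bounds. Theorems~\ref{thm:exactlaw} and~\ref{thm:exact} give exact answers of this kind in our setting.

Kwon and Sun \cite{KS} bound the variance of treatment effects across \emph{observed} covariates, under unconfoundedness, and trade the resulting bias against sampling variance. Their estimator has weights of the form $w/(w+\gamma)$, and the optimality of such ridge weights belongs to minimax linear estimation \cite{Don}. We use the same weights across \emph{unobserved} strata, with $R^2$ in the role of sampling variance. The limit $w/\bw$ is a conditional version of the overlap weights \cite{LMZ}.

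Other sharp sensitivity analyses restrict the latent treatment odds \cite{DG} or the second moments of inverse propensities \cite{ZZ}. Both restrictions enforce a form of latent overlap, which $\alpha$ does not. Knaeble, Osting and Tshiaba \cite{KOT} bound the variances of $\tg$ and of $\E[Y\mid U]$ for a binary outcome, and approximate the resulting bounds by a discretized linear program. For linear regression, sensitivity parameters that do not condition on treatment appear in \cite{Fra}.

The convex functions in \eqref{eq:cert} are a two-arm version of the price functions of Bayesian persuasion \cite{DM}. The optimality of censoring for S-shaped objectives, which we use in Appendix~\ref{app:att}, comes from the same literature \cite{KMZ}.

\section{Limitations and Future Directions}

\parhead{Closed forms}
Theorems~\ref{thm:law} and~\ref{thm:alpha} are optimal given the predictions. For a particular outcome distribution they can be conservative, although Proposition~\ref{prop:small} gives a region where \eqref{eq:main} is exact. The exact endpoints in Theorems~\ref{thm:exactlaw} and~\ref{thm:exact} are variational formulas. With the full observed law and all three of $\alpha$, $R^2$ and $H$, the exact endpoint is the supremum of Theorem~\ref{thm:exactlaw} over the permitted $\Pi$. We have not simplified this supremum outside that region.

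\parhead{Inference}
All of our results are population statements. Efficient estimation of $\E[1/v]$ and $\E\,\omega(g,\alpha)$ under poor observed overlap is a separate problem, which we do not address.

\section{Societal Consequences}

A sensitivity plot may be read as a guarantee by people who never see its assumptions. The curves given here depend only on stated bounds on the strength of confounding, which makes that reading safer. The bounds themselves remain judgments, and setting $H=0$ out of habit can make a study look more robust than it is.

\appendix

\section{Average Treatment Effect on the Treated}\label{app:att}

Since $\E[\tg M_1\mid X]=0$, the bias for the effect on the treated is $-\E[\tg M_0]/\Prob(T=1)$. Only the control outcomes matter, and in each stratum the worst confounder reveals the lowest of them and pools the rest.

Fix $x$. For $s\in[0,1]$, let $\eps^{(s)}$ have the law of $\eps$ given $T=0,X=x$, except that its highest $1-s$ share is replaced by the mean of that share. For $b\ge-c$, put
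\[
\varphi_c(b)=\big(\sqrt\lambda-\sqrt{c+b}\big)_+^2-\eta b^2.
\]

\begin{theorem}\label{thm:att}
Theorem~\ref{thm:exact} holds for $\Prob(T=1)$ times the bias of the effect on the treated, with $B_{\mathrm M}=\E[gL_0]$ and
\[
\Phi_x(\lambda,\eta)=\inf_{c\ge L_0(x)}\ \max_{s\in[0,1]}\Big\{g(x)\,c+(1-g(x))\,\E\,\varphi_c(\eps^{(s)})\Big\}.
\]
\end{theorem}

\section{Proofs}\label{app:proofs}

We use three standard results.

\emph{Strassen's theorem} \cite{Str}. Let $\mu,\mu'$ be laws on $\mathbb R$ with finite means. If $\int f\,d\mu\le\int f\,d\mu'$ for all convex Lipschitz $f$, then there are $A\sim\mu$ and $A'\sim\mu'$ with $\E[A'\mid A]=A$. If the laws depend measurably on a parameter, the coupling can be chosen measurably \cite{LV}.

\emph{The minimax theorem} \cite{Fan}. Let a real function be affine and continuous in its first argument on a nonempty compact convex set, and convex in its second argument on a convex set. Then $\max\inf=\inf\max$.

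\emph{Lagrange duality} \cite[\S8.6]{Lue}. Consider maximizing a linear function over a convex set, subject to finitely many linear inequalities. If the supremum is finite and some point satisfies the inequalities strictly, then the supremum equals the minimum of the Lagrange dual function.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
\emph{The bound.} For $\gamma>0$, put
\[
K=\frac1{\E[w/(w+\gamma)\mid X]},\qquad k_\gamma=\frac{Kw}{w+\gamma}.
\]
Since $w\le1/4$, we have $K\le(\gamma+1/4)/\bw$. Hence
\begin{equation}\label{eq:k}
\frac{k_\gamma}{w}=\frac K{w+\gamma}=\frac{K-k_\gamma}{\gamma}\le\frac K\gamma\le\frac{1+1/(4\gamma)}{\bw}.
\end{equation}
So $k_\gamma$ is a weight. Multiplying the middle identity by $k_\gamma$ and using $\E[k_\gamma\mid X]=1$ gives
\[
\E\Big[\frac{k_\gamma^2}w+\frac{(1-k_\gamma)^2}\gamma\;\Big|\;X\Big]=\frac{K-1}\gamma=K\,\E\Big[\frac1{w+\gamma}\;\Big|\;X\Big].
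\]
Write $A(\gamma)=\|D_{k_\gamma}\|^2$ and $V(\gamma)=\|1-k_\gamma\|^2/\gamma^2$. Then $N=A+\gamma V$, which is finite by \eqref{eq:k}. By \eqref{eq:two} and Cauchy--Schwarz in $\mathbb R^2$,
\[
|\bias|\le\sqrt{rA}+\sqrt{\gamma H\cdot\gamma V}\le\sqrt{(r+\gamma H)N}.
\]

\emph{Extremal confounders.} Take $U=\tg$ with law $\Pi$, a weight $k$, and a constant $c$ with $c^2\|D_k\|^2\le\sigma^2$. Let $Y$ be $Q(T,X)+cD_k$ plus independent centered noise of variance $\sigma^2-c^2\|D_k\|^2$. Since $\E[D_k\mid T,X]=0$, this law has the required $g$, $Q$ and $\sigma^2$. It has $M=cD_k$ and $e=c(k/w-1/v)$. For $k=k_\gamma$, \eqref{eq:k} gives $e-\E[e\mid X]=c(1-k_\gamma)/\gamma$, and so
\begin{equation}\label{eq:ext}
\E M^2=c^2A(\gamma),\qquad H_U=c^2V(\gamma),\qquad\bias=cN(\gamma).
\end{equation}
Changing the sign of $c$ changes the sign of the bias.

\emph{Sharpness.} If $\tg=g$ almost surely, then $N=0$ and there is nothing to prove. Otherwise $\E[k^2/w\mid X]\ge1/\bw$ gives $A\ge N_\infty:=\E[1/\bw-1/v]>0$. By \eqref{eq:k} and dominated convergence, $A$ and $V$ are continuous and $N(\gamma)\to N_\infty$ as $\gamma\to\infty$. Hence $V\le N/\gamma\to0$.

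Suppose $H>0$, and take $c^2=r/A(\gamma)$. If $V(\gamma)/A(\gamma)=H/r$ for some $\gamma$, then \eqref{eq:ext} satisfies both restrictions and
\[
\bias^2=c^2(A+\gamma V)N=(r+\gamma H)N\ge B^2.
\]
If not, then $V/A<H/r$ for every $\gamma$, by continuity. Again \eqref{eq:ext} satisfies both restrictions, and
\[
\bias^2=rN^2/A\ge rN\ge B^2\,r/(r+\gamma H).
\]
Now let $\gamma\to0$.

If $H=0$, take $k=w/\bw$ and $c^2=r/N_\infty$. Then $\|D_k\|^2=N_\infty$, and $e=c(1/\bw-1/v)$ is a function of $X$. So $H_U=0$ and $\bias^2=rN_\infty\ge B^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lss}]
Since $B<\infty$, we may assume $N(0)<\infty$. Writing $1/(w+\gamma)$ as the product of $1/w$ and $w/(w+\gamma)$ gives
\[
N(0)-N(\gamma)=\gamma\,\E\big[K\,\cov\big(1/w,\,1/(w+\gamma)\mid X\big)\big].
\]
The covariance is nonnegative, because both variables decrease in $w$. So $N(\gamma)\le N(0)$, and letting $\gamma\to0$ gives $B^2\le rN(0)$. Since $K\to1$, Fatou's lemma gives
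\[
\liminf_{\gamma\to0}\,(N(0)-N(\gamma))/\gamma\ge\E\,\var(1/w\mid X).
\]
Under the stated condition, $(r+\gamma H)N(\gamma)<rN(0)$ for small $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
\emph{The bound.} Take $k=w/\bw$ in \eqref{eq:two}. Then $\|D_k\|^2=\E[1/\bw-1/v]$ is at most
\[
N_*:=\frac\alpha{1-\alpha}\,\E\frac1v.
\]
The function $\omega$ is continuous and increasing in $\alpha$. So it suffices to show that $\E[w^2\mid X]/\bw^2-1\le\omega(g,\alpha_U(X))$.

Condition on $X$, assume $g\le1/2$ by symmetry, and put
\[
p=\E[\tg\mid T=1]=g+\alpha_U(1-g).
\]
Then $\bw=g(1-p)$, and the first branch of $\omega$ is the case $p\le1/2$. In the second branch, the claim follows from $w^2\le w/4$. In the first branch, $h(z)=z(1-z)^2$ satisfies
\[
h(z)-h(p)-h'(p)(z-p)=(z-p)^2(z+2p-2)\le0\qquad(0\le z\le1).
\]
Therefore $\E w^2=g\,\E[h(\tg)\mid T=1]\le gp(1-p)^2$. It follows that $\E w^2/\bw^2-1\le p/g-1=\alpha_U(1-g)/g$, as claimed.

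\emph{Sharpness for $H=0$.} Use the Beta law and the last construction in the proof of Theorem~\ref{thm:law}. It has $N_\infty=N_*$. Its $D_k$ is affine in $\tg$ given $(T,X)$, with conditional mean zero, so
\begin{equation}\label{eq:affine}
D_k=-\frac{\tg-\E[\tg\mid T,X]}{(1-\alpha)v}.
\end{equation}
This is the stated outcome equation.

\emph{Sharpness for $H>0$.} We define a limiting propensity score $g^*$ in strata with $g\le1/2$, and symmetrically in the others. Let $p=g+\alpha(1-g)$.
\begin{itemize}
\item If $p\le1/2$, let $g^*$ equal $p$ with probability $\pi=g/p$, and $0$ otherwise.
\item If $p>1/2$, let $g^*$ equal $1/2$, $1$ and $0$ with probabilities $\pi=4(1-\alpha)v$, $g-\pi/2$ and $1-g-\pi/2$. These are nonnegative.
\end{itemize}
In both cases $g^*$ has conditional mean $g$, and $1/\pi=1+\omega$. Moreover $g^*(1-g^*)$ equals $(1-\alpha)v/\pi$ with probability $\pi$, and is zero otherwise.

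For $0<\theta<1$, the score $\tg=g+\theta(g^*-g)$ lies in $(0,1)$ and has $\alpha_U(X)=\theta^2\alpha$. Fix $\gamma$ and let $\theta\uparrow1$. Then $k_\gamma\to1\{0<g^*<1\}/\pi$. By \eqref{eq:k}, the bound $\bw\ge(1-\alpha)v$ and dominated convergence,
\[
A(\gamma)\to N_*,\qquad V(\gamma)\to\E\omega/\gamma^2.
\]
Choose $\gamma^2=r\,\E\omega/(HN_*)$, and take $c^2=\min(r/A,H/V)$ in \eqref{eq:ext}. Both restrictions hold, and
\begin{equation}\label{eq:c}
c\to\sqrt{r/N_*},\qquad c/\gamma\to\sqrt{H/\E\omega}.
\end{equation}
Hence $\bias=c(A+\gamma V)\to\sqrt{rN_*}+\sqrt{H\,\E\omega}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:austen}]
If $\E\Lambda=\infty$, then \eqref{eq:austen} is zero. Otherwise consider the model \eqref{eq:model}, where $H_U=0$. By \eqref{eq:split}, $\bias=\E[D_kM]$ with $D_k$ as in \eqref{eq:affine}. Equality in Cauchy--Schwarz would make $\logit\tg$ affine in $\tg$, which it is not.

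For constant $g$, the squared ratio is $\kappa v\Lambda$. Assume $g\le1/2$. Since $\psi_1(z)>1/z^2$,
\[
\Lambda>\frac1{\kappa^2g^2}-\frac1{\kappa^2v}+\frac1{\kappa^2(1-g)^2}=\frac{1-g}{\kappa^2g^2}+\frac{g}{\kappa^2(1-g)^2}.
\]
So $\kappa v\Lambda>(1-g)^2/(\kappa g)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
We first bound the extremal $M=cD_k$ used for Theorem~\ref{thm:alpha}. By \eqref{eq:k},
\[
|M|\le c\Big(\frac kw+\frac1v\Big)\le\frac{2c+c/(4\gamma)}{(1-\alpha)v},
\]
where the term $c/(4\gamma)$ is omitted if $H=0$. We have $N_*\ge4\alpha$ and $\omega\ge\alpha$. By \eqref{eq:c}, the numerator tends to a limit that is at most $(\sqrt r+\sqrt H/4)/\sqrt\alpha$. Thus $|M|\le\mathrm{mad}(T,X)$ for $\theta$ near $1$.

Now split the law of $\eps$ given $(T,X)$ into its upper and lower halves, dividing any atom at the median. The halves have means $\pm\mathrm{mad}(T,X)$. Given $(T,X,U)$, draw $\eps$ from the upper half with probability $(1+M/\mathrm{mad})/2$, and from the lower half otherwise. This gives $\E[\eps\mid T,X,U]=M$. It preserves the observed law because $\E[M\mid T,X]=0$. The same construction applies to $-M$.
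\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exactlaw}]
Since $U$ and $T$ are independent given $(X,\tg)$, replacing $U$ by $\tg$ replaces $M_t$ by $\E[M_t\mid X,\tg]$. This preserves the bias and does not increase $R_U^2$ or $H_U$. So we take $U=\tg$.

Let $\mathcal K$ be the set of square-integrable $M(X,\tg,T)$ such that $\E[f(M)\mid T,X]\le\E[f(\eps)\mid T,X]$ for all convex Lipschitz $f$. By Jensen's inequality and Strassen's theorem, $\mathcal K$ is exactly the set of functions $\E[\eps\mid X,\tg,T]$ arising from joint laws compatible with the data and with $\Pi$. It is convex, closed and bounded in $L^2$, hence weakly compact. Coupling $\phi$ and $\eps$ comonotonically given $(T,X)$ shows that $\max_{M\in\mathcal K}\E[\phi M]=\mathcal C(\phi)$. By the minimax theorem, the formula in the statement equals $\max_{M\in\mathcal K}F(M)$, where
\[
F(M)=\inf_{k,\phi}\Big\{\sqrt H\,\|1-k\|+\sqrt r\,\|D_k-\phi\|+\E[\phi M]\Big\}.
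\]
We show that $F(M)=\E e$ if $e$ is integrable and both restrictions hold, and that $F(M)=-\infty$ otherwise.

If $\|M\|^2>r$, the infimum over $\phi$ is $-\infty$. Otherwise it is attained at $\phi=D_k$, and
\[
F(M)=\inf_k\big\{\sqrt H\,\|1-k\|+\E[ke]\big\}.
\]
Suppose this is finite. Let $\mathcal J$ be the space of $j(X,\tg)$ with $\E[j\mid X]=0$ and $\E[j^2/w]<\infty$. Adding large multiples of $\pm j$ to a weight shows that $|\E[je]|\le\sqrt H\,\|j\|$ on $\mathcal J$. By the Riesz representation theorem, there is $u(X,\tg)$ with $\E[u\mid X]=0$, $\|u\|^2\le H$ and $\E[j(e-u)]=0$ for all $j\in\mathcal J$.

Put $\beta=\E[w(e-u)\mid X]/\bw$. Since $\E[w(e-u)^2]<\infty$, we have $\E[\bw\beta^2]<\infty$, and $j=w(e-u-\beta)$ lies in $\mathcal J$. This choice of $j$ gives $\E[w(e-u-\beta)^2]=0$, so $e=\beta+u$. Also $(\E|\beta|)^2\le\E[\bw\beta^2]\,\E[1/\bw]<\infty$. Hence $e$ is integrable and $H_U\le H$.

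Conversely, suppose $e$ is integrable and $H_U\le H$. By Cauchy--Schwarz,
\[
\E e\le\sqrt H\,\|1-k\|+\E[ke]\le\E e+2\sqrt H\,\|1-k\|.
\]
Moreover $\|1-k_\gamma\|^2\le\gamma N(\gamma)\le\E[K-1]\to0$ as $\gamma\to0$, by dominated convergence. So $F(M)=\E e$.

The upper endpoint is therefore attained and has the stated value, and likewise for the lower endpoint. The feasible $M$ form a convex set, so every intermediate bias occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $\E[\tg M_1]=\E[(1-\tg)M_0]=0$, the bias is $\E[(1-\tg)M_1-\tg M_0]$. For use in Theorem~\ref{thm:att}, we treat
\[
\E[\iota(1-\tg)M_1-\tg M_0],\qquad\iota\in\{0,1\}.
\]
Accordingly we put $B_{\mathrm M}=\E[\iota(1-g)L_1+gL_0]$, with $0\cdot\infty=0$, and replace $-a$ by $-\iota a$ in \eqref{eq:cert}. Because $0<\tg<1$, we have $M_t\in J_t(X)$ almost surely. Hence $B^+\le B_{\mathrm M}$.

\emph{Step 1: the Lagrangian.} We can mix two confounders by tossing a coin independently of the data and including the result in $U$. So the attainable triples $(\bias,\E w,\E M^2)$ form a convex set, and the biases form an interval. A constant $U$ satisfies both restrictions strictly. If $B^+<\infty$, Lagrange duality gives
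\begin{equation}\label{eq:lag}
B^+=\min_{\lambda,\eta\ge0}\Big\{\eta r-\lambda(1-\alpha)\E v+\sup_U\E\,\ell(\tg,M_1,M_0)\Big\},
\end{equation}
where
\[
\ell(p,a,b)=\iota(1-p)a-pb+\lambda p(1-p)-\eta\big(pa^2+(1-p)b^2\big).
\]
For real $z_1,z_0$, we have $pz_1+(1-p)z_0\ge\lambda p(1-p)$ for all $p\in[0,1]$ exactly when $z_1,z_0\ge0$ and $\sqrt{z_1}+\sqrt{z_0}\ge\sqrt\lambda$. Thus \eqref{eq:cert} is equivalent to
\begin{equation}\label{eq:major}
\ell(p,a,b)\le pf_1(a)+(1-p)f_0(b)\qquad\text{on }[0,1]\times J_1\times J_0.
\end{equation}
By Jensen's inequality, every confounder satisfies
\begin{equation}\label{eq:weak}
\E[\ell(\tg,M_1,M_0)\mid X]\le\Phi_X.
\end{equation}

\emph{Step 2: choosing a confounder in each stratum.} A \emph{rule} draws $U$ from a finite set, with probabilities $\Prob(U=j\mid T=t,\eps)$ that are step functions of $\eps$ with finitely many rational breakpoints and positive rational values. There are countably many rules. List them with the constant rule first. Let $\Psi_x$ be the supremum over rules of $\E[\ell(\tg,M_1,M_0)\mid X=x]$. It is measurable and nonnegative.

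In strata where $\E[|\eps|\mid T=t,X=x]\le n$ for both $t$, use the best of the first $n$ rules. Elsewhere use the constant rule. This defines a confounder with bounded $M_t$, and monotone convergence gives
\begin{equation}\label{eq:sel}
\sup_U\E\,\ell(\tg,M_1,M_0)\ge\E\Psi_X.
\end{equation}

\emph{Step 3: relaxed confounders.} In Steps 3 and 4 we condition on $X=x$, where $\E[\eps^2\mid X=x]<\infty$. Let
\[
S_n=[0,1]\times(J_1\cap[-n,n])\times(J_0\cap[-n,n]).
\]
Call a probability measure $\nu$ on $S_n$ \emph{admissible} if $\int[pf_1(a)+(1-p)f_0(b)]\,d\nu\le\E f_T(\eps)$ for all convex Lipschitz $f_1,f_0$ on $\mathbb R$. We claim that
\begin{equation}\label{eq:relax}
\int\ell\,d\nu\le\Psi_x\qquad\text{for every admissible }\nu.
\end{equation}
Constant test functions give $\int p\,d\nu=g$. Draw $(p,a,b)\sim\nu$ and $T\sim\mathrm{Bernoulli}(p)$. By Strassen's theorem in each arm, we can then draw $\eps$ with its observed law given $T$, and with conditional mean $a$ if $T=1$ and $b$ if $T=0$. Partition $S_n$ into finitely many boxes of diameter at most $\xi$, discard the null boxes, and let $U$ be the box containing $(p,a,b)$.

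If a box has positive probability in both arms, each coordinate of $(\tg,M_1,M_0)$ is within $\xi$ of the corresponding coordinate of any point in the box. If a box has no treated units, then $p=0$ almost everywhere on it. Move into it each treated unit with $\eps>\min(L_1,n)-\xi$, independently with a small probability $\theta$. On that box $M_1$ is then finite, does not depend on $\theta$, and is at least $a-\xi$. As $\theta\to0$, we have $\tg\to0$ and $\tg M_1^2\to0$ there, and the effect on the other boxes vanishes. Boxes with no controls are treated in the same way, using controls with $\eps<-\min(L_0,n)+\xi$.

Letting $\theta\to0$ and then $\xi\to0$, we obtain finite confounders with $\liminf\E\ell\ge\int\ell\,d\nu$. For each of them, $\E\ell$ is a continuous function of the positive masses $\Prob(U=j,T=t)$ and of the partial means $\E[\eps;U=j,T=t]$. Approximating $\Prob(U=j\mid T,\eps)$ in $L^2$ by rules proves \eqref{eq:relax}.

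Apply \eqref{eq:relax} to the admissible measure with mass $1-\alpha$ at $(g,0,0)$, mass $\alpha g$ at $(1,0,-\min(L_0,n))$ and mass $\alpha(1-g)$ at $(0,\min(L_1,n),0)$. Letting $n\to\infty$,
\[
\Psi_x\ge\alpha\big(\iota(1-g)L_1+gL_0\big)+(1-\alpha)\lambda v.
\]
Together with \eqref{eq:lag} and \eqref{eq:sel}, this shows that $B^+\ge\alpha B_{\mathrm M}$ if $B^+<\infty$. The inequality is trivial otherwise.

\emph{Step 4: constructing the convex functions.} Suppose $B_{\mathrm M}<\infty$. For almost every $x$, the numbers $\iota L_1$ and $L_0$ are finite, and so is $\Psi_x\le\iota(1-g)L_1+gL_0+\lambda/4$. Take $n>\max(\iota L_1,L_0,1)$. Apply the minimax theorem to probability measures on $S_n$ and pairs of convex Lipschitz functions. With \eqref{eq:relax}, it gives
\[
\inf_{f_1,f_0}\Big\{\E f_T(\eps)+\max_{S_n}\big[\ell-pf_1(a)-(1-p)f_0(b)\big]\Big\}=\max_{\nu\text{ admissible}}\int\ell\,d\nu\le\Psi_x.
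\]
After adding a constant to both functions, we obtain $f_1,f_0$ that satisfy \eqref{eq:major} on $S_n$ and have $\E f_T(\eps)\le\Psi_x+1/n$.

It remains to extend \eqref{eq:major} beyond $S_n$. Its cases $(p,b)=(1,0)$ and $(p,a)=(0,0)$ give $f_t(y)\ge-\eta y^2$ on $J_t\cap[-n,n]$. In particular $f_t(0)\ge0$, and Jensen's inequality then gives $f_t(0)\le C:=(\Psi_x+1)/\min(g,1-g)$. Define the convex functions
\[
\hat f_t(y)=f_t(y)+(C/n+\eta n)(|y|-n)_+.
\]
For $y\in J_t$, let $y'$ be $y$ clipped to $[-n,n]$. If $y\ne y'$, convexity gives
\[
f_t(y)\ge f_t(y')-(|y|-n)\,\frac{f_t(0)-f_t(y')}n\ge f_t(y')-(|y|-n)(C/n+\eta n).
\]
So $\hat f_t(y)+\eta y^2\ge f_t(y')+\eta y'^2$ on $J_t$. By the choice of $n$, we also have $\iota a\le\iota a'$ on $J_1$ and $b\ge b'$ on $J_0$. Hence both radicands in \eqref{eq:cert} for $\hat f$ at $(a,b)$ are at least those for $f$ at $(a',b')$. Thus $\hat f_1,\hat f_0$ satisfy \eqref{eq:cert}.

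The added cost $(C/n+\eta n)\,\E(|\eps|-n)_+$ tends to zero, because $\E\eps^2<\infty$. So $\Phi_x\le\Psi_x$. The reverse inequality is \eqref{eq:weak} applied to rules. Now \eqref{eq:weak} and \eqref{eq:sel} show that the supremum in \eqref{eq:lag} is $\E\Phi_X$, which proves \eqref{eq:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:att}]
Use the preceding proof with $\iota=0$. It remains to compute $\Phi_x$. Replacing $f_1$ by the constant $c=f_1(0)$ preserves the constraint and, by Jensen's inequality, does not increase the cost. The constraint then says that $c\ge L_0$ and $f_0\ge\varphi_c$ on $J_0$.

Write $\varphi=\varphi_c$, and condition on $T=0,X=x$. Every convex $f_0\ge\varphi$ satisfies $\E f_0(\eps)\ge\E\varphi(\eps^{(s)})$ for all $s$. We find $f_0$ and $s$ that give equality, by the censorship argument of \cite{KMZ}.

The function $\varphi$ is continuously differentiable on $(-c,\infty)$. Except at $b=\lambda-c$,
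\[
\varphi''(b)=\tfrac12\sqrt\lambda\,(c+b)^{-3/2}\,1\{c+b<\lambda\}-2\eta,
\]
which is nonincreasing and eventually nonpositive. So there is $b_*\in J_0$ such that, within $J_0$, $\varphi$ is strictly convex up to $b_*$ and concave afterwards. If $b_*=\sup J_0$, take $f_0=\varphi$ and $s=1$.

Otherwise, consider the connected set of pairs $(s,y)$ with $-L_0\le y\le b_*$ and $\Prob(\eps<y)\le s\le\Prob(\eps\le y)$. Let $m$ be the mean of the highest $1-s$ share of $\eps$. It is continuous in $s$, and $m>y$ because $y<\sup J_0$. Let $\varphi_m$ be the tangent line to $\varphi$ at $m$, and put $\Gamma=\varphi_m(y)-\varphi(y)$.

By concavity, $\Gamma\ge0$ when $y=b_*$. Hence either $\Gamma\ge0$ at $(0,-L_0)$, or $\Gamma=0$ at some pair. Fix such a pair. Then $m>b_*$, since otherwise strict convexity would give $\Gamma<0$. The line $\varphi_m$ dominates $\varphi$ to the right of $b_*$ by concavity. It also dominates $\varphi$ on $[y,b_*]$, by convexity, since it does so at both endpoints.

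Let $f_0$ equal $\varphi$ to the left of $y$, and $\varphi_m$ from $y$ onwards. This function is continuous and convex on $J_0$, it dominates $\varphi$, and $\E f_0(\eps)=\E\varphi(\eps^{(s)})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collider}]
Write $\tau(X)=Q(1,X)-Q(0,X)$ and $d=\tau(X)+e$. By the law of total covariance,
\[
v\,\tau(X)=\cov(Y,T\mid X)=\cov\big(\E[Y\mid X,U],\tg\mid X\big)+\E[wd\mid X].
\]
Divide by $\bw=(1-\alpha)v$ and take expectations. With $k=w/\bw$,
\[
\ATE-\frac\tau{1-\alpha}=-\E\,\frac{\cov(\E[Y\mid X,U],\tg\mid X)}{(1-\alpha)v}+\E\big[(1-k)(e-\E[e\mid X])\big].
\]
Apply Cauchy--Schwarz to both terms. For the first, use $\var(\tg\mid X)=\alpha v$. For the second, use $\|1-k\|^2\le\E\,\omega(g,\alpha)$ from the proof of Theorem~\ref{thm:alpha}.
\end{proof}

\end{document}
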